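\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{observation}[definition]{Observation}
\newtheorem{conjecture}[definition]{Conjecture}

\newcommand{\w}{\mathfrak{w}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Sttt}{S_{t,t,t}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\join}{\mathsf{join}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\MWIS}{\textsc{MWIS}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Maximum Weight Independent Set in Graphs with no Long Claws\\ in Time $n^{(\log n)^{1+o(1)}}$}
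\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a fixed forest in which each component is a path or a subdivided claw. We give a deterministic algorithm that solves \textsc{Maximum Weight Independent Set} on $n$-vertex $H$-free graphs in time $n^{(\log n)^{1+o(1)}}$. The algorithm of Gartland, Lokshtanov, Masa\v{r}\'ik, Pilipczuk, Pilipczuk, and Rz\k{a}\.{z}ewski [STOC 2024] takes time $n^{\Oh(\log^{19}n)}$, and even when $H$ is a path the best previous bound was $n^{\Oh(\log^2 n)}$. On $H$-free graphs of bounded VC-dimension, in particular those of bounded clique number, our running time drops to $n^{(\log n)^{o(1)}}$.

The structural ingredient is a separator lemma. For every independent set $I$ in a graph with no long claw, one can delete a set disjoint from $I$, defined by a threshold of adjacencies to $\Oh(\log n)$ vertices, so that the rest has a balanced decomposition. The algorithmic ingredient shows that, along a sequence of $\Oh(\log n)$ such deletions, it suffices to remember $(\log n)^{o(1)}$ of them at any time. This lets us replace branching by dynamic programming.
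\end{abstract}

\tableofcontents

\section{Introduction}

In \textsc{Maximum Weight Independent Set} (\MWIS) we are given a graph $G$ and weights $\w\colon V(G)\to\mathbb{Z}_{\geq0}$, and we look for a heaviest set of pairwise nonadjacent vertices. The problem is NP-hard, and a long line of work asks which forbidden induced subgraphs make it tractable. A graph is \emph{$H$-free} if no induced subgraph of it is isomorphic to $H$. We write $P_t$ for the $t$-vertex path, and $S_{a,b,c}$ for the \emph{subdivided claw}, which consists of three paths with $a$, $b$, and $c$ edges glued at one end.

Alekseev~\cite{Alekseev} showed that \MWIS{} stays NP-hard on $H$-free graphs unless $H$ is a forest with at most three leaves in each component. All the remaining cases are expected to be easy.

\begin{conjecture}[see~\cite{GLMPPR}]\label{conj}
If $H$ is a forest with at most three leaves in each component, then \MWIS{} on $H$-free graphs has a polynomial-time algorithm.
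\end{conjecture}

Progress on Conjecture~\ref{conj} has been of two kinds. Results of the first kind give polynomial time in special cases. These include claw-free graphs~\cite{Minty,Sbihi}, $S_{1,1,2}$-free graphs~\cite{LM}, $P_5$-free graphs~\cite{LVV}, $P_6$-free graphs~\cite{GKPP}, and $P_7$-free graphs of bounded clique number~\cite{CCKPR}. Very recently, Chudnovsky and Rz\k{a}\.{z}ewski~\cite{CR}, building on work of Hajebi and Spirkl~\cite{HS}, proved the conjecture for graphs that also exclude a fixed induced biclique.

Results of the second kind cover whole classes in quasi-polynomial time. Gartland and Lokshtanov~\cite{GL} obtained the bound $n^{\Oh(\log^3n)}$ for $P_t$-free graphs, and Pilipczuk, Pilipczuk, and Rz\k{a}\.{z}ewski~\cite{PPR} lowered it to $n^{\Oh(\log^2n)}$. Gartland, Lokshtanov, Masa\v{r}\'ik, Pilipczuk, Pilipczuk, and Rz\k{a}\.{z}ewski~\cite{GLMPPR} then achieved $n^{\Oh(\log^{16}n)}$ for $\Sttt$-free graphs and $n^{\Oh(\log^{19}n)}$ for every $H$ in Conjecture~\ref{conj}. Two parts of their argument have since been improved. Bourneuf, Masa\v{r}\'ikov\'a, Nadara, and Pilipczuk~\cite{BMNP} sharpened the underlying structure theorem of Majewski et al.~\cite{Majewski}, and noted that this saves a logarithmic factor in the exponent. Galby, de Lima, Munaro, and Nikabadi~\cite{GLMN} reduced the overhead for disconnected $H$ to $n^{\Oh(\log n)}$; this also follows from a container lemma of Nikabadi and Rz\k{a}\.{z}ewski~\cite{NR}.

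We bring the exponent down to nearly a single logarithm, for all cases of the conjecture.

\begin{theorem}\label{thm:main}
Let $H$ be a forest with at most three leaves in each component. Then \MWIS{} on $n$-vertex $H$-free graphs can be solved deterministically in time
\[ n^{\log n\,\cdot\,2^{\Oh_H(\sqrt{\log\log n})}}=n^{(\log n)^{1+o(1)}}. \]
\end{theorem}

To our knowledge this is new already for $P_t$-free graphs, where it improves on~\cite{PPR}. The factor $\log n$ enters only as an upper bound on the VC-dimension of the graph, that is, of the family of its vertex neighborhoods. So Theorem~\ref{thm:main} is a special case of the following.

\begin{theorem}\label{thm:vc}
For $H$ as above, \MWIS{} on $n$-vertex $H$-free graphs of VC-dimension at most $d$, where $d\geq1$, can be solved deterministically in time $n^{d\cdot2^{\Oh_H(\sqrt{\log\log n})}}$.
\end{theorem}

\begin{corollary}\label{cor:clique}
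For $H$ as above and every fixed $\omega$, \MWIS{} on $H$-free graphs with no clique of size $\omega$ can be solved in time $n^{(\log n)^{o(1)}}$.
\end{corollary}

All running times omit a factor polynomial in the bit length of the weights. Conjecture~\ref{conj} itself remains open.

\subsection{Our techniques}

Almost all the work goes into the case of one subdivided claw.

\begin{theorem}\label{thm:claw}
For every $t\geq2$, \MWIS{} on $n$-vertex $\Sttt$-free graphs of VC-dimension at most $d$, where $d\geq 1$, can be solved deterministically in time $n^{d\cdot2^{\Oh_t(\sqrt{\log\log n})}}$.
\end{theorem}

We use the structural results of~\cite{GLMPPR,BMNP} as a black box, and we replace the branching algorithm of~\cite{GLMPPR} entirely. Let $I$ be the optimum solution, which the algorithm does not know.

\subsubsection{The key structural result}

A measure $\mu$ on the vertices defines a \emph{cut}, consisting of the vertices $v$ with $\mu(N(v))\geq1$. Roughly speaking, $\mu$ is a \emph{guard} if its total mass is small and its cut avoids $I$. By sampling, a guard of constant mass can be described by $\Oh(d)$ vertices. In Section~\ref{sec:guards} we show that a single guard suffices to reach either small components or an extended strip decomposition with small particles.

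The guard comes from the minimax theorem, applied to short connections between random pairs of vertices. This is a fractional counterpart of the buckets of induced paths in~\cite{PPR}. Deleting the neighborhoods of a few sampled solution vertices goes back to~\cite{CPPT}, and LP duality for balanced separators appears in a related setting in~\cite{CEL}. Three of our steps have close analogues for graphs with no large induced biclique in~\cite{HS,CR}: hitting a family that has no large anticomplete subfamily, applying this to the legs of a potential claw, and deleting all but one interface at a node of a decomposition. In those papers the hitting sets have bounded independence number, which cannot be achieved in our setting.

\subsubsection{Forgetting guards}

Guessing one guard at each level of a balanced recursion would take time $n^{\Oh(d\log n)}$. To do better, we keep one table entry for each component that can be cut out by \emph{few} guards. Dynamic programming over a precomputed family of components is familiar from the work on potential maximal cliques and their containers~\cite{LVV,ACPRS}. Our task is to show that most of the guards placed during the recursion can later be forgotten.

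We adapt the idea of Robertson and Seymour~\cite{RS} of keeping a boundary small by splitting the boundary itself. A guard matters for a region $D$ only if a unit of its mass lies in $N[D]$, so we try to split the mass of the old guards. The obstacle is that the new cut may contain all of this mass. To prevent this, we also cut away the vertices that see much of the old guards' total mass. (The level sets of~\cite{GL} control the overlap of separators in a similar spirit.) Then guards placed at different times have few edges between them, and double counting shows that a new cut contains little of their mass.

The auxiliary cuts are again given by guards, which form the next \emph{generation} and are in turn forgotten in the same way. Each generation loses a constant factor in the margin by which its cuts avoid $I$. Using $\sqrt{\log\log n}$ generations gives the stated bound.

\section{Preliminaries}\label{sec:prelims}

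\paragraph{Basic notation.}
Logarithms are binary. We write $V=V(G)$ and identify a vertex set with the subgraph it induces. Neighborhoods are taken in $G$. For $X\subseteq V$, the set $N[X]$ consists of $X$ and all neighbors of its vertices, and $N(X)=N[X]\setminus X$. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them.

\paragraph{Measures.}
A \emph{measure} is a function $\mu\colon V\to\mathbb{R}_{\geq0}$, extended additively to sets. Its \emph{mass} is $|\mu|=\mu(V)$, and $\supp\mu$ is the set where it is positive. We define the \emph{cut} of a measure and a pairing of two measures by
\[ Z(\mu)=\{v\in V:\mu(N(v))\geq1\},\qquad \langle\mu,\nu\rangle=\sum_{v\in V}\mu(v)\,\nu(N(v)). \]
The pairing is symmetric and bilinear. We have $Z(\mu)\subseteq Z(\nu)$ whenever $\mu\leq\nu$, and
\begin{equation}\label{eq:markov}
\nu(Z(\mu))\leq\langle\mu,\nu\rangle\qquad\text{for all measures }\mu,\nu.
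\end{equation}
For a list $\Gamma$ of measures, $Z(\Gamma)$ is the union of their cuts.

\paragraph{VC-dimension.}
A family $\mathcal{R}$ of sets \emph{shatters} $X$ if every subset of $X$ equals $R\cap X$ for some $R\in\mathcal{R}$. Its \emph{VC-dimension} is the largest size of a shattered set; adding one set to $\mathcal{R}$ raises it by at most one. The VC-dimension of $G$ is that of $\{N(v):v\in V\}$. It is at most $\log n$, it does not grow in induced subgraphs, and if it equals $d$ then it can be computed in time $n^{\Oh(d+1)}$. We use the standard bound on $\varepsilon$-approximations.

\begin{theorem}[\cite{Talagrand,LLS}]\label{thm:sample}
There is an absolute constant $c_0\geq1$ with the following property. Let $\mathcal{R}$ be a family of subsets of $V$ of VC-dimension at most $d$, where $d\geq1$, let $\rho$ be a probability measure, and let $0<\varepsilon<1$. For every integer $s\geq c_0d/\varepsilon^2$ there are $v_1,\dots,v_s\in\supp\rho$ such that $\bigl|\,|\{i:v_i\in R\}|/s-\rho(R)\bigr|\leq\varepsilon$ for all $R\in\mathcal{R}$.
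\end{theorem}

\paragraph{Extended strip decompositions.}
This notion is due to Chudnovsky and Seymour~\cite{CS}. An \emph{extended strip decomposition} $(F,\eta)$ of $G$ consists of a simple graph $F$, whose vertices we call \emph{nodes}, and a partition of $V$ into possibly empty sets. There is a \emph{node set} $\eta(x)$ for each node, an \emph{edge set} $\eta(xy)$ for each edge, and a \emph{triangle set} $\eta(xyz)$ for each triangle of $F$. Each edge set has two distinguished subsets $\eta(xy,x)$ and $\eta(xy,y)$, its \emph{interfaces}, which may overlap. For distinct edges $e,f$ at a node $x$, every vertex of $\eta(e,x)$ is adjacent to every vertex of $\eta(f,x)$; we call these the \emph{cross edges at $x$}. Any other edge of $G$ between two parts must either
\begin{itemize}
\item join $\eta(x)$ to $\eta(xy,x)$ for an edge $xy$ of $F$, or
\item join $\eta(xyz)$ to $\eta(xy,x)\cap\eta(xy,y)$ for a triangle $xyz$ of $F$.
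\end{itemize}
The decomposition is \emph{rigid} if all interfaces, and the sets of all isolated nodes, are nonempty. Its \emph{particles} are the sets $A_x=\eta(x)$ for nodes, $A_{xyz}=\eta(xyz)$ for triangles, and, for each edge $xy$ with its ends in either order,
\begin{align*}
A^\perp_{xy}&=\eta(xy)\setminus(\eta(xy,x)\cup\eta(xy,y)),\\
A^x_{xy}&=\eta(x)\cup(\eta(xy)\setminus\eta(xy,y)),\\
A^{xy}_{xy}&=\eta(x)\cup\eta(y)\cup\eta(xy)\cup\textstyle\bigcup_{z}\eta(xyz),
\end{align*}
where $z$ ranges over the common neighbors of $x$ and $y$ in $F$.

The next two results are all we import about $\Sttt$-free graphs. In both, $t$ is fixed and $w$ is a measure with rational values.

\begin{theorem}[{\cite[Theorem 3]{BMNP}}]\label{thm:bmnp}
Given an $\Sttt$-free graph $G$ and $w$, one can find in polynomial time a set $S$ of at most $3t+11$ vertices and a rigid extended strip decomposition of $G-N[S]$ in which every particle $A$ has $w(A)\leq|w|/2$.
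\end{theorem}

\begin{lemma}[{\cite[Lemma 1.8]{GLMPPR}}]\label{lem:insert}
There are a constant $c_t$ and a polynomial-time algorithm for the following task. The input is an $\Sttt$-free graph $G$, a measure $w$, a number $\tau\geq|w|$, a vertex $v$, and a rigid extended strip decomposition of $G-v$ whose particles have measure at most $\tau/2$. The output is either a rigid extended strip decomposition of $G$ whose particles have measure at most $\tau/2$, or a set $Y$ of at most $c_t$ vertices such that all components of $G-N[Y]$ have measure at most $0.99\tau$.
\end{lemma}

As anticipated in the conclusion of~\cite{GLMPPR}, they combine as follows.

\begin{corollary}\label{cor:dec}
There are an integer $b=b(t)\geq1$ and a polynomial-time procedure $\dec(U,w)$ that, for an $\Sttt$-free graph $G$, a set $U\subseteq V$, and a rational measure $w$, returns either
\begin{itemize}
\item a set $X\subseteq U$ with $|X|\leq b$ such that each component $Q$ of $U\setminus N[X]$ has $w(Q)\leq0.99\,w(U)$, or
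\item an extended strip decomposition of $G[U]$ in which each particle $A$ has $w(A)\leq w(U)/2$.
\end{itemize}
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:bmnp} to $G[U]$. Then reinsert the vertices of $N[S]\cap U$ one at a time, using Lemma~\ref{lem:insert} with $\tau=w(U)$. If some application returns a set $Y$, output $X=S\cup Y$.
\end{proof}

\paragraph{Combining solutions on particles.}
Chudnovsky, Pilipczuk, Pilipczuk, and Thomass\'e~\cite{CPPT} combine optimum solutions on particles through a matching problem. Our solutions will be optimum only on some of the particles, so we repeat their reduction in a form that allows for this.

\begin{lemma}\label{lem:matching}
Given an extended strip decomposition of $G[U]$ and an independent set $S_A\subseteq A$ for each particle $A$, one can compute in polynomial time an independent set $S\subseteq\bigcup_AS_A$ with the following property. For every independent set $J\subseteq U$ there is a family $\mathcal{A}$ of pairwise anticomplete particles that covers $J$ and satisfies $\w(S)\geq\sum_{A\in\mathcal{A}}\w(S_A)$.
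\end{lemma}
\begin{proof}
In a \emph{selection}, each node selects at most one incident edge. A selection defines the following family of particles.
\begin{itemize}
\item For each edge $xy$, take $A^\perp_{xy}$, $A^x_{xy}$, $A^y_{xy}$, or $A^{xy}_{xy}$, according to which ends select it.
\item Take $A_x$ for each node $x$ that selects nothing.
\item Take $A_{xyz}$ for each triangle in which no edge is selected by both its ends.
\end{itemize}
These particles are disjoint, and they cover exactly the vertices that lie in no interface $\eta(e,x)$ with $e$ not selected by $x$. So no cross edge has both ends covered. A covered vertex of $\eta(xy,x)$ is in the same particle as $\eta(x)$, and a covered vertex of $\eta(xy,x)\cap\eta(xy,y)$ is in the same particle as every $\eta(xyz)$. Hence the particles are pairwise anticomplete. An independent set $J$ meets at most one interface at each node, so the family of some selection covers $J$.

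It remains to find a selection that maximizes the sum of $a(A):=\w(S_A)$ over its family; we then output the union of the corresponding sets $S_A$. For each edge $xy$, add to $F$ a new node $o_{xy}$ adjacent to $x$ and $y$. Selections correspond bijectively to matchings of this graph: use $xy$ if both ends select $xy$, and $xo_{xy}$ if only $x$ does. Give the edges $xo_{xy}$ and $xy$, respectively, the weights
\[ a(A^x_{xy})-a(A^\perp_{xy})-a(A_x)\quad\text{and}\quad a(A^{xy}_{xy})-a(A^\perp_{xy})-a(A_x)-a(A_y)-\sum_za(A_{xyz}). \]
The value of a selection is the value of the empty selection plus the weight of its matching. A maximum weight matching can be found in polynomial time~\cite{Edmonds}.
\end{proof}

\section{Guarded Separator Lemma}\label{sec:guards}

Throughout this section we fix a graph $G$ of VC-dimension at most $d$, where $d\geq1$, an independent set $I$ of $G$, and a number $0<\delta\leq1/2$. Put
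\begin{equation}\label{eq:Kq}
K=\delta^{-2},\qquad q=\lceil4c_0(d+3)\delta^{-6}\rceil.
\end{equation}

\begin{definition}[discrete measure, load]
A measure $\mu$ is \emph{discrete} if its values are multiples of $1/q$. The \emph{load} of $\mu$ is $\max_{x\in I}\mu(N(x))$, or $0$ if $I$ is empty. For $U\subseteq V$ and $\delta\leq\lambda\leq1$, let $\Lambda(U,\lambda)$ be the set of measures $\mu$ of load at most $\lambda$ such that
\[ \supp\mu\subseteq U\cup(I\cap N(U)),\qquad\mu(V\setminus I)\leq1,\qquad\mu(I)\leq1/\lambda. \]
\end{definition}

If the load of $\mu$ is less than $1$, then $Z(\mu)\cap I=\emptyset$. The set $\Lambda=\Lambda(U,\lambda)$ is a polytope containing $0$. Hence its dilates $a\Lambda$ grow with $a$ and satisfy $a\Lambda+a'\Lambda\subseteq(a+a')\Lambda$. Every measure in $a\Lambda$ has mass at most $2a/\delta$.

This section proves the following statement.

\begin{lemma}[Guarded separator or extended strip decomposition]\label{lem:sep}
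For every $t\geq2$ there is an integer $c\geq6$ with the following property. Suppose that $G$ is $\Sttt$-free and $\delta\leq1/(2c)$. Let $U\subseteq V$, let $\delta\leq\lambda\leq1$, and let $w$ be a rational measure with $w(U)>0$. Then there is a discrete $\mu\in c\Lambda(U,\lambda)$ for which one of the following holds.
\begin{enumerate}
\item Every component $Q$ of $U\setminus Z(\mu)$ with at least two vertices has $w(Q)\leq0.998\,w(U)$.
\item The call $\dec(U\setminus Z(\mu),w)$ returns an extended strip decomposition. For each of its particles $A$ there is a discrete $\nu_A\in c\Lambda(U,\lambda)$ such that every component $Q$ of $U\setminus Z(\nu_A)$ that meets $A$ has $w(Q)\leq w(U)/2$.
\end{enumerate}
\end{lemma}

It will be essential that $c$ depends on neither $\delta$ nor $\lambda$. For the rest of the section we fix $U$ and $\lambda$, and write $\Lambda=\Lambda(U,\lambda)$. We do not use $\Sttt$-freeness before Section~\ref{sec:short}.

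\subsection{Rounding measures and hitting small sets}

\begin{lemma}\label{lem:round}
For every measure $\mu$ with $|\mu|\leq K$ there is a discrete measure $\widehat\mu$ such that $\supp\widehat\mu\subseteq\supp\mu$, $Z(\mu)\subseteq Z(\widehat\mu)$, and $\widehat\mu(R)\leq2\mu(R)+\delta$ for every $R$ in
\[ \mathcal{R}=\{N(v):v\in V\}\cup\{I,\ V\setminus I,\ V\}. \]
In particular, if $\mu\in a\Lambda$ with $1\leq a\leq1/(2\delta)$, then $\widehat\mu$ exists and belongs to $3a\Lambda$.
\end{lemma}
\begin{proof}
If $|\mu|<1$, take $\widehat\mu=0$. Otherwise let $s=\lfloor2q|\mu|\rfloor$. Then $s\geq q$, and $\gamma=s/(q|\mu|)$ lies in $[3/2,2]$. Apply Theorem~\ref{thm:sample} to $\mathcal{R}$, which has VC-dimension at most $d+3$, with $\rho=\mu/|\mu|$ and $\varepsilon=\delta^3/2$. Let $\widehat\mu$ put mass $1/q$ on each of the $s$ points, counted with multiplicity. For $R\in\mathcal{R}$ we get
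\[ |\widehat\mu(R)-\gamma\mu(R)|\leq\varepsilon s/q\leq2K\varepsilon=\delta. \]
This gives the upper bound. It also shows that $\mu(R)\geq1$ implies $\widehat\mu(R)\geq3/2-\delta\geq1$. The last assertion follows because $|\mu|\leq2a/\delta\leq K$ and $\delta\leq\lambda\leq1\leq a$.
\end{proof}

\begin{observation}\label{obs:two}
Let $\rho$ be a probability measure supported in $U$. Then either $\rho\in\Lambda$, or $\langle\mu,\rho\rangle\geq1$ for some $\mu\in\Lambda$.
\end{observation}
\begin{proof}
If $\rho\notin\Lambda$, then $\rho(N(x))>\lambda$ for some $x\in I$, and this $x$ lies in $N[U]$. Let $\mu$ put mass $1/\lambda$ on $x$. It has load $0$ because $I$ is independent.
\end{proof}

For a nonempty set $P\subseteq U$, let
\[ \len_\mu(P)=\frac1{|P|}\sum_{v\in P}\mu(N(v)). \]
If $\len_\mu(P)\geq1$, then $Z(\mu)$ meets $P$. The \emph{marginal} of a random nonempty set $P$ is the distribution $\rho$ of a uniformly chosen vertex of $P$. It satisfies $\mathbb{E}[\len_\mu(P)]=\langle\mu,\rho\rangle$.

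\begin{lemma}\label{lem:hit}
Let $p,\ell$ be positive integers with $p^2\ell^2\leq1/(2\delta)$. Let $\mathcal{F}$ be a family of connected subsets of $U$, each with between $2$ and $\ell$ vertices, no $p+1$ of which are pairwise anticomplete. Then there is a discrete $\mu\in3p^2\ell^2\Lambda$ whose cut meets every member of $\mathcal{F}$.
\end{lemma}
\begin{proof}
We may assume that $\mathcal{F}\neq\emptyset$. Consider any distribution on $\mathcal{F}$, with marginal $\rho$. Among $p+1$ independent samples, some two are not anticomplete. So two independent samples fail to be anticomplete with probability at least $1/\binom{p+1}2\geq1/p^2$. In that event a vertex of one is adjacent to a vertex of the other; this holds also when they intersect, as they are connected and have at least two vertices. Hence $\langle\rho,\rho\rangle\geq1/(p^2\ell^2)$.

In both cases of Observation~\ref{obs:two} we therefore find $\mu\in p^2\ell^2\Lambda$ with $\mathbb{E}[\len_\mu(P)]\geq1$. By the minimax theorem, a single $\mu\in p^2\ell^2\Lambda$ has $\len_\mu(P)\geq1$ for all $P\in\mathcal{F}$. The measure $\widehat\mu$ is as required.
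\end{proof}

\subsection{Isolating a particle}

\begin{lemma}\label{lem:particle}
Suppose that $\delta\leq1/8$. Let $(F,\eta)$ be an extended strip decomposition of $G[U']$, where $U'\subseteq U$, and let $A$ be a particle. There is a discrete $\mu_A\in72\Lambda$ such that every connected set $Q\subseteq U'\setminus Z(\mu_A)$ that meets $A$ is contained in some particle.
\end{lemma}
\begin{proof}
No two cross edges at a node $x$ are anticomplete. So Lemma~\ref{lem:hit}, with $p=1$ and $\ell=2$, gives a discrete $\mu_x\in12\Lambda$ whose cut meets all of them. Call an edge $e$ of $F$ incident with $x$ \emph{active at $x$} if $\eta(e,x)\not\subseteq Z(\mu_x)$. At most one edge is active at each node.

The particle $A$ belongs to a node, an edge, or a triangle of $F$; let $X$ be the set of nodes of this object. Obtain $X^+$ from $X$ by adding, for each $x\in X$, the other end of the edge active at $x$, if there is one. Then $|X^+|\leq6$, and we put $\mu_A=\sum_{x\in X^+}\mu_x$.

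Node sets and triangle sets are pairwise anticomplete. So if $Q$ meets no edge set, it lies in one of them, and we are done. Otherwise take a shortest path in $Q$ from $A$ to an edge set, ending at $v\in\eta(e)$. We claim that both ends of $e$ are in $X^+$. If $v\in A$, then $A$ belongs to $e$ and the claim is clear. If not, the rest of the path lies in one node set or triangle set contained in $A$. This is either $\eta(x)$ with $x\in X$, or the set of a triangle with at least two nodes in $X$. In both cases $v\in\eta(e,x)$ for some $x\in X$. Thus $e$ is active at $x$, and the claim follows.

Suppose that $Q$ meets a second edge set. Take a shortest path in $Q$ from $\eta(e)$ to the union of the other edge sets, ending in $\eta(f)$. Its interior is empty or lies in one node set or triangle set. In each case its ends lie in $\eta(e,y)$ and $\eta(f,y)$ for a common end $y$ of $e$ and $f$. As $y\in X^+$, both $e$ and $f$ are active at $y$, a contradiction.

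So $\eta(e)$ is the only edge set that $Q$ meets, and each node set or triangle set that $Q$ meets has a neighbor in $\eta(e)$. Writing $e=xy$, we conclude that $Q\subseteq A^{xy}_{xy}$.
\end{proof}

\subsection{Cutting short connections}\label{sec:short}

From now on we work under the assumptions of Lemma~\ref{lem:sep}. With $b$ from Corollary~\ref{cor:dec}, set
\[ \ell=2t,\qquad a=200b\ell,\qquad c=2\cdot10^6\,b^2\ell^2. \]
Then $9000a\ell+12b^2\ell^2+72\leq c\leq1/(2\delta)$, so the conditions on $\delta$ in Lemmas~\ref{lem:round}, \ref{lem:hit}, and~\ref{lem:particle} hold in all applications below. A \emph{link} is a connected subset of $U$ with between $2$ and $\ell$ vertices.

\begin{lemma}\label{lem:short}
There is a discrete $\mu_1\in9000a\ell\Lambda$ for which one of the following holds.
\begin{enumerate}
\item The call $\dec(U\setminus Z(\mu_1),w)$ returns an extended strip decomposition.
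\item If $Q\subseteq U$, and every two (possibly equal) vertices of $Q$ lie in a common link disjoint from $Z(\mu_1)$, then $w(Q)\leq0.998\,w(U)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that no discrete measure in $9000a\ell\Lambda$ gives the first outcome. Let $u,v\in U$ be drawn independently, with probabilities proportional to $w$. A \emph{routing} assigns to each ordered pair of vertices of $U$ either a link containing both, or nothing. Consider the zero-sum game in which the maximizer picks $\mu\in3a\ell\Lambda$ and the minimizer picks a routing. The pair $(u,v)$ scores $\len_\mu(P)$ if it is assigned a link $P$, and $1$ if it is assigned nothing. The payoff is the expected score, which is affine in $\mu$.

We claim that the maximizer can obtain at least $0.005$ against any mixed strategy. Draw the routing from this strategy, independently of $(u,v)$. If $(u,v)$ is assigned nothing with probability $1$, the payoff is $1$. Otherwise, let $\rho$ be the marginal of the assigned link $P$, conditioned on there being one. If some $\mu\in\Lambda$ has $\langle\mu,\rho\rangle\geq1$, then it earns at least $1$. By Observation~\ref{obs:two} we may therefore assume that $\rho\in\Lambda$.

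Let $\nu=\widehat{a\rho}\in3a\Lambda$. By assumption, $\dec(U\setminus Z(\nu),w)$ returns a set $X\subseteq U\setminus Z(\nu)$ with $|X|\leq b$. Every $x\in X$ lies outside $Z(a\rho)$, so $\rho(N(x))<1/a$. A link that meets $N[x]$ also meets $N(x)$. Hence the probability that a link is assigned and meets $N[X]$ is at most $b\ell/a=0.005$.

If a link is assigned and avoids $Z(\nu)\cup N[X]$, then $u$ and $v$ lie in the same component of $U\setminus(Z(\nu)\cup N[X])$, which has probability at most $0.99$. So with probability at least $0.005$, either no link is assigned or the link meets $Z(\nu)$. In both cases the score for $\mu=\ell\nu$ is at least $1$. This proves the claim.

By the minimax theorem, some $\mu\in3a\ell\Lambda$ earns at least $0.005$ against every routing. Let $\dist(u,v)$ be the minimum of $1$ and of the values $\len_\mu(P)$ over all links $P$ containing $u$ and $v$. One routing attains this minimum for all pairs, so $\mathbb{E}[\dist(u,v)]\geq0.005$. It follows that $\dist(u,v)\geq0.001$ with probability at least $0.004$. For such a pair, every link containing $u$ and $v$ meets $Z(1000\mu)$.

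Put $\mu_1=\widehat{1000\mu}$. For $Q$ as in the second outcome we get $(w(Q)/w(U))^2\leq0.996<0.998^2$.
\end{proof}

\subsection{Cutting long connections}

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
Take $\mu_1$ from Lemma~\ref{lem:short}, and let $U_1=U\setminus Z(\mu_1)$. Suppose first that $\dec(U_1,w)$ returns a decomposition. Then the second outcome holds with $\mu=\mu_1$ and $\nu_A=\mu_1+\mu_A$, where $\mu_A$ is given by Lemma~\ref{lem:particle} for $U'=U_1$.

Otherwise the second outcome of Lemma~\ref{lem:short} holds, and $\dec(U_1,w)$ returns a set $X\subseteq U_1$ with $|X|\leq b$. A \emph{leg} of $x\in X$ is a set $\{v_1,\dots,v_t\}\subseteq U_1$ such that $x,v_1,\dots,v_t$ is an induced path. Three pairwise anticomplete legs of $x$ would form an induced $\Sttt$ with $x$. So among the legs of all vertices of $X$, no $2b+1$ are pairwise anticomplete. By Lemma~\ref{lem:hit}, the cut of some discrete $\mu_2\in12b^2\ell^2\Lambda$ meets every leg.

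Let $\mu=\mu_1+\mu_2\in c\Lambda$, and let $Q$ be a component of $U\setminus Z(\mu)$ with at least two vertices. If $Q$ avoids $N[X]$, then $w(Q)\leq0.99\,w(U)$ by the choice of $X$. Otherwise $Q\cup\{x\}$ is a connected subset of $U_1$ for some $x\in X$. Since $Q$ contains no leg, each of its vertices is at distance less than $t$ from $x$ in $G[Q\cup\{x\}]$. Thus every two (possibly equal) vertices of $Q$ lie in a link contained in $U_1$. Lemma~\ref{lem:short} gives $w(Q)\leq0.998\,w(U)$.
\end{proof}

\section{Algorithm}

We now prove Theorem~\ref{thm:claw}. Let $G$ be an $\Sttt$-free graph on vertices $v_1,\dots,v_n$, where $n\geq4$, with VC-dimension at most $d$. Replace each weight $\w(v_i)$ by $2^n\w(v_i)+2^{i-1}$. Then all weights are positive, distinct sets have distinct weights, and the new optimum is also an optimum for the old weights. We call this optimum $I$, and we use the notions of Section~\ref{sec:guards} with respect to it. The set $I$ appears only in the analysis.

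\subsection{Definitions and Observations}

Let $c$ be the constant of Lemma~\ref{lem:sep}, and set
\[ B=14000c,\qquad L=cB,\qquad h=\bigl\lceil\sqrt{\log\log n}\,\bigr\rceil,\qquad r=500\cdot2^h,\qquad\delta=L^{-h-2}. \]
Let $K$ and $q$ be given by~\eqref{eq:Kq}. For $0\leq g\leq h$, define
\[ \lambda_g=L^{g+1}\delta,\qquad K_g=L^{g+1}/\delta, \]
so that $\lambda_g<1$ and $K_g\leq K$. Finally, let
\[ m_0=1,\qquad m_{g+1}=(B+1)m_g+r(4000K+1),\qquad M_g=m_1+\dots+m_g,\qquad M=M_h. \]
As $B$ and $L$ depend only on $t$, we have
\begin{equation}\label{eq:size}
qKM=d\cdot2^{\Oh_t(h)}.
\end{equation}

\begin{definition}[closed set]
A set $R\subseteq V$ is \emph{closed} if $N(R)\cap I=\emptyset$.
\end{definition}

\begin{observation}\label{obs:closed}
Let $R$ be closed. Then $I\cap R$ is the unique heaviest independent subset of $R$. Moreover, if $Z\cap I=\emptyset$, then every component of $R\setminus Z$ is closed.
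\end{observation}
\begin{proof}
For every independent $J\subseteq R$, the set $(I\setminus R)\cup J$ is independent, which gives the first statement. The second holds since a component $Q$ of $R\setminus Z$ has $N(Q)\subseteq N(R)\cup Z$.
\end{proof}

\begin{definition}[guard, block]
A \emph{guard} is a discrete measure of mass at most $K$ and load less than $1$. It is of \emph{generation $g$} if its mass is at most $K_g$ and its load is at most $\lambda_g$. A \emph{block} is a component of $G-Z(\Gamma)$, where $\Gamma$ is a list of at most $M$ guards. The \emph{cost} of a block is the least length of such a list.
\end{definition}

A guard of generation $g<h$ is also of generation $g+1$. All blocks are closed. If $C$ is a block of cost $k$ and $\Gamma$ is a list of at most $M-k$ guards, then every component of $C\setminus Z(\Gamma)$ is a block of cost at most $k+|\Gamma|$.

\subsection{Presentation of the Algorithm}

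The algorithm cannot tell which measures are guards, so it tries all of them. It starts by computing five families.
\begin{itemize}
\item $\mathcal{Z}$ consists of the sets $Z(\Gamma)$, for all lists $\Gamma$ of at most $M$ discrete measures of mass at most $K$ each.
\item $\mathcal{B}$ consists of all singletons and all components of the graphs $G-Z$ with $Z\in\mathcal{Z}$. It contains every block.
\item $\mathcal{U}$ consists of the sets $D\cup T$ with $D\in\mathcal{B}$, $T\subseteq V$, and $|T|\leq qM$.
\item $\mathcal{W}$ consists of the counting measure on $V$ and all discrete measures of mass at most $M$.
\item $\mathcal{E}$ consists of the extended strip decompositions returned by $\dec(U\setminus Z,w)$, over all $U\in\mathcal{U}$, $Z\in\mathcal{Z}$, and $w\in\mathcal{W}$.
\end{itemize}

It keeps a table with an independent set $S(C)\subseteq C$ for each $C\in\mathcal{B}$. Initially $S(C)=C$ for singletons, and $S(C)=\emptyset$ otherwise.

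For $R\subseteq V$, the subroutine $\join(R)$ works as follows. For each $Z\in\mathcal{Z}$ and each component $Q$ of $R\setminus Z$, it picks the heaviest of the sets $S(C)\cap Q$ with $C\in\mathcal{B}$. For each $Z$, the union of the picked sets is an independent subset of $R$. The subroutine returns the heaviest of these unions.

The algorithm performs $|\mathcal{B}|+1$ \emph{rounds}. In each round, using the table as it was at the start of the round, it computes the following \emph{candidates} for every $C\in\mathcal{B}$:
\begin{enumerate}
\item the set $\join(C)$;
\item for each decomposition in $\mathcal{E}$, the output of Lemma~\ref{lem:matching} for the sets $S_A=\join(A\cap C)$.
\end{enumerate}
All candidates are independent subsets of $C$. The new entry $S(C)$ is the heaviest among the old entry and the candidates. After the last round, the algorithm returns the union of the sets $S(C)$ over the components $C$ of $G$.

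\subsection{Correctness and Runtime Analysis}

Call a closed set $C\in\mathcal{B}$ \emph{correct} when $S(C)=I\cap C$. By Observation~\ref{obs:closed}, a correct set stays correct. So there is a round in which no new set becomes correct; fix one. Call a vertex set \emph{solved} if it is contained in a set that is correct at the start of this round, and \emph{unsolved} otherwise. From now on, $\join$ and candidates refer to this round. We will show that no component of $G$ is unsolved.

\begin{observation}\label{obs:solved}
The following hold.
\begin{enumerate}
\item A superset of an unsolved set is unsolved, and an unsolved block has at least two vertices.
\item If $C$ is an unsolved block, then $I\cap C$ is not a candidate for $C$.
\item If $R$ is closed, $\nu$ is a guard, and all components of $R\setminus Z(\nu)$ are solved, then $\join(R)=I\cap R$.
\item If $C$ is an unsolved block and $\nu$ is a guard, then some component of $C\setminus Z(\nu)$ is unsolved.
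\end{enumerate}
\end{observation}
\begin{proof}
For (1), closed singletons are correct from the start, since weights are positive. Statement (2) holds by the choice of the round. For (3), each component $Q$ of $R\setminus Z(\nu)$ is closed, and $I\cap Q$ is among the sets $S(C)\cap Q$. By Observation~\ref{obs:closed} it is the one picked. So the union for $Z(\nu)$ is $I\cap R$, and no other union is heavier. Statement (4) follows from (2) and (3).
\end{proof}

\subsubsection{One Step of Descent}

\begin{lemma}\label{lem:descent}
Let $C$ be an unsolved block, let $U\in\mathcal{U}$ contain $C$, let $w\in\mathcal{W}$ satisfy $w(U)>0$, and let $\delta\leq\lambda<1/c$. Then there are a guard $\nu\in c\Lambda(U,\lambda)$ and an unsolved component $C'$ of $C\setminus Z(\nu)$ such that the component $Q$ of $U\setminus Z(\nu)$ containing $C'$ has $w(Q)\leq0.998\,w(U)$.
\end{lemma}
\begin{proof}
A discrete measure in $c\Lambda(U,\lambda)$ has mass at most $2c/\delta\leq K$ and load at most $c\lambda<1$, so it is a guard. Let $\mu$ be given by Lemma~\ref{lem:sep}. In the first outcome, take $\nu=\mu$ and use parts (4) and (1) of Observation~\ref{obs:solved}.

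In the second outcome, the decomposition of $U\setminus Z(\mu)$ belongs to $\mathcal{E}$, so it yields a candidate for $C$. As $I\cap C\subseteq U\setminus Z(\mu)$, Lemma~\ref{lem:matching} gives a family $\mathcal{A}$ of pairwise anticomplete particles that covers $I\cap C$, such that the candidate has weight at least $\sum_{A\in\mathcal{A}}\w(\join(A\cap C))$. The candidate differs from $I\cap C$, so it is lighter. Hence some $A\in\mathcal{A}$ has $\join(A\cap C)\neq I\cap A\cap C$.

The set $A\cap C$ is closed. Indeed, a vertex of $I$ with a neighbor in $A\cap C$ lies in $C$, and hence in a member of $\mathcal{A}$, which can only be $A$. Let $\nu=\nu_A$. By Observation~\ref{obs:solved}(3), some component of $(A\cap C)\setminus Z(\nu)$ is unsolved. The component $C'$ of $C\setminus Z(\nu)$ that contains it is unsolved and meets $A$. Therefore $w(Q)\leq w(U)/2$.
\end{proof}

\subsubsection{Many Steps with Few Guards}

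Lemma~\ref{lem:descent} shrinks an unsolved block by a constant factor, but it may raise the cost by one. Costs are limited to $M=(\log n)^{o(1)}$, so we cannot just repeat it $\Theta(\log n)$ times. The next lemma overcomes this.

\begin{lemma}\label{lem:forget}
Let $0\leq g\leq h$, and let $C_0$ be an unsolved block of cost at most $M-M_g$. Then there is a list $\Gamma$ of at most $m_g$ guards of generation $g$, all supported in $C_0$, such that $C_0\setminus Z(\Gamma)$ has an unsolved component with at most $0.998^{r^g}|C_0|$ vertices.
\end{lemma}
\begin{proof}
We use induction on $g$. For $g=0$, apply Lemma~\ref{lem:descent} with $U=C_0$, the counting measure, and $\lambda=\delta$. The resulting guard has mass at most $2c/\delta\leq K_0$ and load at most $c\delta\leq\lambda_0$. It is supported in $C_0$ because $C_0$ is closed.

Assume the lemma for some $g<h$, and let $C_0$ be an unsolved block of cost at most $M-M_{g+1}$. Write $m=m_g$. We maintain:
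\begin{itemize}
\item a list $\Pi$ of \emph{permanent} guards, of generation $g+1$;
\item a list $\Theta$ of \emph{temporary} guards, of generation $g$, whose current sum we denote by $\theta$;
\item a component $D$ of $C_0\setminus Z(\Pi)$, and an unsolved component $C$ of $D\setminus Z(\Theta)$.
\end{itemize}
All these guards are supported in $C_0$. Initially both lists are empty and $C=D=C_0$.

Permanent guards are always added in the same way. Given a guard $\nu$ and an unsolved component $C'$ of $C\setminus Z(\nu)$, we \emph{commit to $(\nu,C')$} as follows: append $\nu$ to $\Pi$, replace $C$ by $C'$, and replace $D$ by the component $D'$ of $D\setminus Z(\nu)$ containing $C'$. Then $C'$ is a component of $D'\setminus Z(\Theta)$, as required.

The process has $r$ \emph{phases}, and the following invariants hold between phases.
\begin{enumerate}
\item[(I1)] $|\Theta|\leq Bm$, and at most $m$ members of $\Theta$ come from any one phase.
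\item[(I2)] $\theta(N(v))<m$ for all $v\in D$.
\item[(I3)] For $\mu\in\Theta$, let $\theta_{<\mu}$ be the sum of the members of $\Theta$ from phases earlier than that of $\mu$. Then $\theta_{<\mu}(N(v))<m$ for all $v\in\supp\mu$.
\end{enumerate}
They are preserved when $D$ shrinks or a member of $\Theta$ is deleted. Within a phase, $\Theta$ will have at most $(B+1)m$ members, and we will commit at most $4000K+1$ times. Thus $|\Pi|+|\Theta|\leq m_{g+1}$ throughout, and $C$ and $D$ are always blocks of cost at most $M-M_g$. A phase has three steps.

\medskip\noindent\emph{Step 1: shrinking $C$.}
Apply the induction hypothesis to $C$. Add the resulting guards to $\Theta$, and replace $C$ by the resulting unsolved component. There are at most $m$ new guards, and they are supported in $D$. So (I2), as it stood before this step, gives (I3) for them.

\medskip\noindent\emph{Step 2: restoring (I2).}
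The measure $\theta/m$ has mass at most $(B+1)K_g\leq K$ and load at most $(B+1)\lambda_g$. Let $\nu=\widehat{\theta/m}$ be given by Lemma~\ref{lem:round}. Since $3(B+1)\leq L$, it is a guard of generation $g+1$, and it is supported in $C_0$. By Observation~\ref{obs:solved}(4), some component $C'$ of $C\setminus Z(\nu)$ is unsolved. Commit to $(\nu,C')$. Now $D$ avoids $Z(\theta/m)$, which is (I2).

\medskip\noindent\emph{Step 3: restoring (I1).}
Delete from $\Theta$ every guard whose cut misses $D$. This does not change $D\setminus Z(\Theta)$. Let $k=|\Theta|$. If $k\leq Bm$, the phase ends. Otherwise we commit once, as described next, and then repeat Step 3.

Each $\mu\in\Theta$ has $\mu(N(v))\geq1$ for some $v\in D$. So we can choose a discrete measure $\bar\mu\leq\mu$ of mass exactly $1$, supported in $N[D]$. Let $w=\sum_{\mu\in\Theta}\bar\mu$. Then $w\leq\theta$, the load of $w$ is at most $k\lambda_g$, and $|w|=k\leq M$. In particular, $w\in\mathcal{W}$.

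Expand $\langle w,w\rangle$ over ordered pairs of guards. There are at most $km$ pairs from a common phase, and each contributes at most $1$. By symmetry and (I3), the remaining pairs contribute at most $2\sum_{\mu\in\Theta}\langle\bar\mu,\theta_{<\mu}\rangle\leq2km$. Hence $\langle w,w\rangle\leq3km$. Put
\[ T=\{v\in\supp w:w(N(v))\leq6m\},\qquad U=D\cup T. \]
Markov's inequality gives $w(T)\geq k/2$. Together with (I2), this yields
\begin{equation}\label{eq:light}
w(U)\geq k/2\qquad\text{and}\qquad w(N(v))\leq6m\ \text{ for all }v\in U.
\end{equation}
Moreover, $U\subseteq C_0\cap N[D]$, and $U\in\mathcal{U}$ because $|T|\leq qk\leq qM$.

Apply Lemma~\ref{lem:descent} to $C$, $U$, $w$, and $\lambda=B\lambda_g$; this is allowed as $c\lambda=\lambda_{g+1}<1$. We obtain $\nu$, $C'$, and $Q$. The guard $\nu$ has load at most $\lambda_{g+1}$ and mass at most $2c/\delta\leq K_{g+1}$. Its support lies in $U\cup(I\cap N(U))$, and hence in the closed set $C_0$. Commit to $(\nu,C')$. In the following estimate, $D$ denotes the set before this commit and $D'$ the set after it.

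The part of $\nu$ outside $I$ has mass at most $c$ and is supported in $U$. The part on $I$ has mass at most $c/(B\lambda_g)$. By~\eqref{eq:markov}, \eqref{eq:light}, the bound on the load of $w$, and $m<k/B$,
\[ w(Z(\nu))\leq\sum_{v\in V}\nu(v)\,w(N(v))\leq c\cdot6m+\frac{c}{B\lambda_g}\cdot k\lambda_g\leq\frac{7ck}{B}=\frac{k}{2000}. \]
Since $D'\subseteq Q$, we have $N[D']\cap U\subseteq Q\cup Z(\nu)$. Therefore
\[ \theta(N[D])-\theta(N[D'])\geq w(U\setminus N[D'])\geq0.002\,w(U)-\frac k{2000}\geq\frac k{2000}>\frac{Bm}{2000}. \]
When a phase first enters Step 3, we have $\theta(N[D])\leq(B+1)mK\leq2BmK$, and deleting guards does not increase this quantity. So Step 3 commits at most $4000K$ times in one phase, as promised.

\medskip
After $r$ phases, let $\Gamma$ consist of $\Pi$ and $\Theta$. It has at most $m_{g+1}$ members, all of generation $g+1$ and supported in $C_0$. The set $C$ is an unsolved component of $C_0\setminus Z(\Gamma)$. It never grew, and each execution of Step 1 multiplied its size by at most $0.998^{r^g}$. Hence $|C|\leq0.998^{r^{g+1}}|C_0|$.
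\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:claw}]
Every component of $G$ is a block of cost $0$. Suppose that one of them is unsolved. We have $r^h\geq500\cdot2^{h^2}\geq500\log n$. So Lemma~\ref{lem:forget} with $g=h$ gives a nonempty set of size at most $0.998^{500\log n}\,n\leq e^{-\log n}\,n<1$, which is absurd. Thus every component of $G$ is solved. Members of $\mathcal{B}$ are connected, so every component is itself correct, and the algorithm returns $I$.

A discrete measure of mass at most $s$ is given by a multiset of at most $qs$ vertices. Hence all five families have size $n^{\Oh_t(qKM)}$, and they can be computed within this bound. Each of the $|\mathcal{B}|+1$ rounds takes time polynomial in $n$ and the sizes of the families. By~\eqref{eq:size}, the total running time is $n^{d\cdot2^{\Oh_t(\sqrt{\log\log n})}}$.
\end{proof}

\subsection{Several Claws and Bounded Clique Number}

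Let $H$ be a forest with at most three leaves in each component. Choose $p\geq1$ and $t\geq2$ such that $H$ is an induced subgraph of the disjoint union of $p+1$ copies of $\Sttt$. The reduction of~\cite{GLMN} would suffice for Theorem~\ref{thm:main}. We use Lemma~\ref{lem:hit} instead, to keep the dependence on $d$.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:vc}]
Let $G$ be $H$-free, with VC-dimension at most $d$, and let $I$ be an optimum solution. No $p+1$ induced copies of $\Sttt$ in $G$ are pairwise anticomplete. Apply Lemma~\ref{lem:hit} to their vertex sets, with $U=V$, $\ell=3t+1$, and $\lambda=\delta=1/(4p^2\ell^2)$. For this $\delta$ we have $q=\Oh_H(d)$. We get a discrete measure $\mu$, of mass at most $6p^2\ell^2/\delta$ and load at most $3/4$, such that $G-Z(\mu)$ is $\Sttt$-free. This graph contains $I$.

Enumerate the $n^{\Oh_H(d)}$ discrete measures $\mu$ within this mass bound. Whenever $G-Z(\mu)$ is $\Sttt$-free, solve it by Theorem~\ref{thm:claw}, and return the heaviest solution found. This proves Theorem~\ref{thm:vc}. Taking $d=\lceil\log n\rceil$ gives Theorem~\ref{thm:main}.
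\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:clique}]
By Theorem~\ref{thm:vc} it suffices to bound the VC-dimension in terms of $H$ and $\omega$. This is a known type of Ramsey argument (compare~\cite{BLLPT}), which we include for completeness.

A sufficiently large shattered set contains a large independent set $A$. Order $A$ linearly, and for $a<b$ in $A$ choose $y_{ab}$ with $N(y_{ab})\cap A=\{a,b\}$. These vertices are distinct and lie outside $A$. By Ramsey's theorem for triples and quadruples, after shrinking $A$ we may assume that the adjacency of $y_{ab}$ and $y_{a'b'}$ depends only on the relative order of $a,b,a',b'$. We may also assume that $|A|=2s$, where $s\geq\omega$ is as large as we wish. Let $A_1$ and $A_2$ be the lower and upper halves of $A$.

Two distinct pairs in $A_1\times A_2$ are related in one of four ways: they share the first coordinate, they share the second, or their two coordinates are ordered alike, or oppositely. For each of these there are $\omega$ pairs that are pairwise so related. As there is no clique of size $\omega$, the vertices $y_{ab}$ with $(a,b)\in A_1\times A_2$ are pairwise nonadjacent. Together with $A$ they induce the $1$-subdivision of $K_{s,s}$. For large $s$ this graph contains $p+1$ pairwise anticomplete induced copies of $S_{2t,2t,2t}$, and hence an induced $H$, a contradiction.
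\end{proof}

\section{Conclusion}

Two factors in the exponent separate Theorem~\ref{thm:main} from Conjecture~\ref{conj}, and they have different origins.

The factor $2^{\Oh(\sqrt{\log\log n})}$ comes from Lemma~\ref{lem:forget}, where each generation multiplies the load by a constant. Can one keep the number of guards and their mass bounded by a constant throughout the descent? That would give time $n^{\Oh(\log n)}$ in general, and polynomial time for bounded clique number.

The factor $\log n$ is the number of samples that describe one guard. The proof of Corollary~\ref{cor:clique} shows that an $H$-free graph can have large VC-dimension only in the presence of large cliques. Cliques are easy to handle when they are known, as in~\cite{CR}, but ours depend on the unknown solution. It would be interesting to combine the two approaches.

Finally, our table takes quasi-polynomial space. We do not know whether the running time of Theorem~\ref{thm:main} can be reached in polynomial space.

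\end{document}
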